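\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ett}{{\tt E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\wb}{{\boldsymbol w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Continuum Limit of ``Vacuum-like'' Quantum Field States
on Four-Dimensional Causal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnston has proposed a scalar field theory on four-dimensional causal sets, in which the retarded propagator is a sum over paths of links and the ``S-J state'' is the positive part of the resulting commutator. Its continuum limit has been known only for the ensemble mean of the propagator, and only in special spacetimes. We determine the limit of the theory itself, for Poisson sprinklings of any relatively compact, causally convex region of any four-dimensional globally hyperbolic spacetime, with arbitrary mass and curvature coupling. The smeared propagator converges in mean square, and all correlation functions of the S-J state converge in probability. The limit is a deterministic pure quasifree state, built from an explicit kernel on the light cone. We then prove that it is a state of a Klein--Gordon field if and only if the region has constant curvature and all its null geodesics are achronal. In that case, which includes regions of Minkowski and de Sitter spacetime, it is exactly the continuum S-J state.
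\end{abstract}

\section{Introduction}

In the causal set approach to quantum gravity~\cite{BLMS}, spacetime is replaced by a locally finite partially ordered set. A Lorentzian manifold is regarded as an approximation to the causal sets obtained by sprinkling points into it at random, at high density, and retaining only their causal relations. For this picture to be viable, quantum fields on such a causal set must reproduce quantum field theory on the manifold. Moreover, they must do so on a single typical causal set, because an average over sprinklings is not something that an observer could perform.

The best developed field theory on causal sets is due to Johnston. In four dimensions, his massless retarded propagator is a multiple of the matrix of \emph{links}, i.e., of related pairs with no element between them. A mass is introduced by summing over paths of links~\cite{J08}. The antisymmetric part of the propagator serves as the commutator, and its positive spectral part as the two-point function of the ``S-J state''~\cite{J09,Sorkin}. Afshordi, Aslanbeigi and Sorkin transferred this prescription to the continuum~\cite{AAS}. Fewster and Verch~\cite{FV} then showed that the continuum commutator is a bounded operator on $L^2$ of any relatively compact, causally convex region, so that the prescription yields a pure quasifree state, and that this state is generally not Hadamard.

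Much less is known about the relation between the discrete and continuum theories. Johnston computed the limit of the \emph{mean} propagator in Minkowski space. Nomaan X, Dowker and Surya~\cite{XDS} extended his calculation to de Sitter space and a patch of anti-de Sitter space. Working to first order in curvature in a normal neighbourhood, they also found agreement with the continuum when the Ricci tensor is proportional to the metric, and a discrepancy otherwise. Recent work on link-based propagators in lower dimensions~\cite{HK,Kastrati} likewise concerns ensemble means. The analysis of fluctuations, and the limit in general spacetimes, are recorded as open in~\cite{Xthesis,Xreview}. Fluctuations are a real concern: those of the causal set d'Alembertian grow with the density~\cite{BBD}. Furthermore, the S-J state is a nonlinear function of the propagator, so the mean propagator does not determine even the mean two-point function. As far as we know, the evidence on the four-dimensional S-J state and its spectrum is numerical~\cite{SXY,JY}, and simulations in de Sitter space have been read as pointing to a tension with the continuum~\cite{SXY}.

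In this paper, we determine the continuum limit in every relatively compact, causally convex region of a four-dimensional globally hyperbolic spacetime. No assumption is made on curvature, topology or caustics. We show that the fluctuations disappear on smearing, and that the S-J states converge to a pure quasifree state (Theorem~\ref{thm:limit}). We also show that this state belongs to a Klein--Gordon field precisely when the region has constant curvature and its null geodesics are achronal (Theorem~\ref{thm:KG}). Thus Johnston's theory has the intended limit in Minkowski and de Sitter space. It fails in every curved Ricci-flat region, where the first order test of~\cite{XDS} detects no problem, and it can fail in flat spacetimes of nontrivial topology.

Our starting point is the idea of~\cite{FV} that the S-J state is a matter of the spectral calculus of one bounded operator on $L^2$, for which no field equation is needed. This reduces convergence of the states to strong convergence of the random propagators. The latter rests on an exact formula for the volume of long, thin causal intervals, and on moment estimates for paths of links. Perturbative expansions of such volumes appear in~\cite{GS,BBD,MW}, and the rescaling that we use is that of the Penrose limit~\cite{Penrose}.

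\section{The Scalar Field on Sprinkled Causal Sets}

We begin by fixing notation and collecting standard material. For Lorentzian geometry we draw on~\cite{BEE,ONeill}, for wave equations on~\cite{Friedlander}, and for Poisson processes on~\cite{LP}.

\subsection{Globally hyperbolic spacetimes}

Throughout, $N$ is a smooth four-dimensional globally hyperbolic spacetime, with metric $g$ of signature $(+,-,-,-)$ and volume element $dx$. The region $M\subset N$ is nonempty, open, connected, causally convex and relatively compact. We write $y\ll x$ for $y\in I^-(x)$, and set
\[
I(x,y)=I^-(x)\cap I^+(y),\qquad V(x,y)=\vol I(x,y).
\]
Fix a smooth function $t$ on $N$ with timelike gradient, increasing to the future, and let $t_M=\sup_M t-\inf_M t$. Fix also a unit timelike vector field. It defines a Euclidean norm $|w|$ on tangent vectors and a splitting $w=(w^0,\wb)$, where we take $w^0>0$ for \emph{past}-directed vectors. For $w\in T_xN$, we put $\Gamma(w)=g(w,w)$ and $\gamma_w(s)=\exp_x(sw)$, and denote by $j(w)$ the absolute Jacobian determinant of $\exp_x$ at $w$. The letters $c,C$ denote positive constants, which never depend on the sprinkling density.

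Three facts about geodesics will be needed.
\begin{itemize}
\item[(G1)] If $K\subset N$ is compact, so is the set of $(x,w)$ with $w$ causal or zero and $x,\exp_xw\in K$. (Otherwise a limit of these geodesics would be inextendible and imprisoned in $J^+(K)\cap J^-(K)$.) Let $\Wc$ be the past-directed part of this set, including the zero vectors, for $K=\overline M$. On $\Wc$, both $|w|$ and $j(w)$ are bounded, and $t(x)-t(\exp_xw)\ge c|w|$.

\item[(G2)] Chronologically related points are joined by a maximising geodesic. Let $\Dc_x$ be the set of past-directed timelike $w\in T_xN$ for which $\gamma_w$ maximises on $[0,1+\delta]$ for some $\delta>0$. Then $\exp_x$ is injective on $\Dc_x$. Each ray contains at most one maximising vector outside $\Dc_x$, so
\[
\int_{I^-(x)}F(y)\,dy=\int_{\Dc_x}F(\exp_xw)\,j(w)\,d^4w .
\]

\item[(G3)] Let $\Nc_x$ be the set of past-directed null $w\in T_xN$ for which $\gamma_w$ is achronal on $[0,1+\delta]$ for some $\delta>0$. For $w\in\Nc_x$, the segment $\gamma_w|_{[0,1]}$ contains no pair of conjugate points, and each of its subsegments is the only causal curve between its endpoints. On each past-directed null ray, all but at most one of the vectors $w$ in the domain of $\exp_x$ satisfy either $w\in\Nc_x$ or $\exp_xw\ll x$.
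\end{itemize}

Along a null geodesic $\gamma_w$, the quotient $\dot\gamma_w^\perp/\RR\dot\gamma_w$ is a Euclidean plane, called the screen. In a parallel orthonormal frame, the Jacobi equation on the screen reads $\ddot Y=-T(s)Y$, where the tidal matrix $T(s)$ is real and symmetric. Let $D(s,s')$ be the matrix solution in $s$ with $D(s',s')=0$ and $\dot D(s',s')={\bf 1}$, and put
\[
r(s,s')=|\det D(s,s')|^{1/2}.
\]
The differential of $\exp_x$ at $sw$ acts as $D(s,0)/s$ on the screen, and as parallel transport on $\RR w$ and on $T_xN/w^\perp$. Hence
\begin{equation}\label{eq:j}
j(sw)=r(s,0)^2/s^2 .
\end{equation}

\subsection{Klein--Gordon equation}

For a smooth real function $U$ on $N$, let $\Ett^+_U$ and $\Ett^-_U$ be the retarded and advanced Green operators of $\Box+U$ on $M$. The quantized field has commutator
\[
[\phi(f),\phi(h)]=i\int_M f\,\Ett_Uh\,dx,\qquad \Ett_U=\Ett_U^--\Ett_U^+ .
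\]
The sign of the scalar curvature $R$ is chosen so that $\Box+R/6$ is the conformally coupled operator.

\subsection{Sprinklings}

A \emph{sprinkling} of density $\rho\ge1$ is a Poisson process $\eta$ on $M$ with intensity $\rho\,dx$, ordered by the causal relation. Almost surely, $\eta$ is finite and no two of its points are null related, so we may take the order to be $\ll$. A set of volume $V$ misses $\eta$ with probability $e^{-\rho V}$. Sums over $\eta$ are evaluated by the Mecke formula~\cite[Ch.~4]{LP},
\[
\EE\sum_{x_1,\dots,x_k\in\eta\ \text{distinct}}F(x_1,\dots,x_k,\eta)
=\rho^k\int_{M^k}\EE\,F(x_1,\dots,x_k,\eta\cup\{x_1,\dots,x_k\})\,dx_1\cdots dx_k .
\]
We give $\ell^2(\eta)$ the scalar product $\langle u,v\rangle_\rho=\rho^{-1}\sum_{x\in\eta}\overline{u(x)}v(x)$. For a random function $u$ on $\eta$, define
\begin{equation}\label{eq:norm}
\|u\|_p^p=\EE\,\frac1\rho\sum_{x\in\eta}|u(x)|^p=\int_M\EE_x|u(x)|^p\,dx ,
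\end{equation}
where $\EE_x$ is the expectation with the point $x$ added to the sprinkling. This is the $L^p$ norm of a measure space of total mass $\vol M$. Functions on $M$ will be identified with their restrictions to $\eta$, and for such functions \eqref{eq:norm} is just the norm of $L^p(M)$. Discrete and continuum quantities can therefore be compared directly.

\subsection{Johnston's propagator}

For $x,y\in\eta$, let $L_{xy}=1$ if $y\ll x$ and $I(x,y)\cap\eta=\emptyset$, and let $L_{xy}=0$ otherwise. As an operator on $\ell^2(\eta)$, the massless propagator of~\cite{J08} is
\[
G_\rho=a\rho^{-1/2}L,\qquad a=\frac1{2\pi\sqrt6}.
\]
Given a smooth real function $\mu$ on $N$, acting by multiplication, put
\begin{equation}\label{eq:Gmu}
G_{\rho,\mu}=\sum_{k\ge0}(-G_\rho\mu)^kG_\rho,\qquad
A_\rho=i\,(G_{\rho,\mu}^{*}-G_{\rho,\mu}).
\end{equation}
The sum is finite because $L$ is strictly triangular. Johnston's massive theory has $\mu=m^2$, while~\cite{XDS} uses $\mu=m^2+(\xi-\frac16)R$. The adjoints $G_\rho^*$ and $G_{\rho,\mu}^*$ are the same operators formed with the opposite time-orientation. Consequently, every estimate below has a counterpart for them.

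\section{S-J States}\label{sect:SJ}

Let $A$ be a bounded self-adjoint operator on $L^2(M)$ or $\ell^2(\eta)$ that anticommutes with complex conjugation. It defines a field algebra by the relations $[\phi(f),\phi(h)]=\langle\overline f,Ah\rangle{\bf 1}$, $\phi(f)^*=\phi(\overline f)$, and $\phi(f)=0$ if $Af=0$. The \emph{S-J state} is the quasifree state with two-point function
\[
W(f,h)=\langle\overline f,A^+h\rangle,\qquad A^+=\tfrac12(|A|+A).
\]
It is pure, by the argument of~\cite[Sect.~3]{FV}: its polarizator is $-i\sgn A$ on $(\ker A)^\perp$, and this squares to $-{\bf 1}$. The continuum S-J state corresponds to $A=i\Ett_U$. The causal set S-J state corresponds to $A_\rho$, and we denote its two-point function by $W_\rho$.

The construction is continuous in the following sense. Note that no uniform bound on the random matrices $A_\rho$ is assumed.

\begin{Prop}\label{prop:cont}
Let $A$ be bounded and self-adjoint on $L^2(M)$, and suppose that $\|A_\rho f-Af\|_2\to0$ as $\rho\to\infty$, for every bounded Borel function $f$. Then, for all bounded Borel $f,h$,
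\[
\|A_\rho^+h-A^+h\|_2\to0,\qquad
\EE\,\bigl|W_\rho(f,h)-\langle\overline f,A^+h\rangle\bigr|\to0 .
\]
\end{Prop}
{\em Proof.} We adapt the usual argument for strong resolvent convergence~\cite[Sect.~VIII.7]{RS}. Consider the bounded continuous functions $F$ on $\RR$ for which $\|F(A_\rho)f-F(A)f\|_2\to0$ for all $f\in L^2(M)$. They form an algebra that is closed under uniform limits. If $z\notin\RR$ and $f=(A-z)h$ with $h$ bounded, then
\[
\|(A_\rho-z)^{-1}f-h\|_2\le|{\rm Im}\,z|^{-1}\|Ah-A_\rho h\|_2\to0 .
\]
Such $f$ are dense, so the algebra contains the functions $(\lambda-z)^{-1}$. By the Stone--Weierstrass theorem, it contains every continuous function vanishing at infinity.

Choose a continuous, compactly supported $\chi:\RR\to[0,1]$ equal to $1$ on the spectrum of $A$. For bounded $h$, we then have $\|\chi(A_\rho)A_\rho^+h-A^+h\|_2\to0$, while
\[
\|({\bf 1}-\chi(A_\rho))A_\rho^+h\|_2\le\|({\bf 1}-\chi(A_\rho))A_\rho h\|_2
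\le\|A_\rho h-Ah\|_2+\|({\bf 1}-\chi(A_\rho))Ah\|_2\to0 .
\]
This proves the first assertion. By the Cauchy--Schwarz inequality, $W_\rho(f,h)$ therefore differs from $\langle\overline f,A^+h\rangle_\rho$ by a quantity tending to zero in mean. Finally, $\langle\overline f,A^+h\rangle_\rho$ has expectation $\langle\overline f,A^+h\rangle$ and variance $\rho^{-1}\|fA^+h\|_2^2$.
\hfill$\Box$

\section{S-J States at High Density}\label{sect:limit}

\subsection{Thin causal intervals}

A link is likely only if $\rho V(x,y)$ is of order one or less. At high density, links therefore join points that are almost null related, but which may be far apart along the null direction. The volume of the corresponding intervals is governed by the positive quantity
\begin{equation}\label{eq:kappa}
\kappa(w)=\frac6{r(1,0)}\int_0^1r(s,0)\,r(s,1)\,ds,\qquad w\in\Nc_x ,
\end{equation}
where $r$ is computed along $\gamma_w$. If $T=0$, then $r(s,s')=|s-s'|$ and $\kappa=j=1$. The following result is proved in the Appendix.

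\begin{Prop}\label{prop:thin}
{\rm(a)} We have $V(x,\exp_xw)\ge c\,\Gamma(w)^2$ for all $(x,w)\in\Wc$.

{\rm(b)} Let $w\in\Nc_x$, let $w_n\to w$ be past-directed timelike vectors at $x$, and put $y_n=\exp_xw_n$. Then $w_n\in\Dc_x$ for large $n$, and
\[
\frac{V(x,y_n)}{\Gamma(w_n)^2}\to\frac\pi{24}\,\kappa(w).
\]

{\rm(c)} In the situation of {\rm(b)}, any neighbourhood of $\gamma_w([0,1])$ contains $I(x,y_n)$ for large $n$. For each $\delta>0$, there is a neighbourhood $B$ of $x$ such that $\vol(I(x,y_n)\cap B)\le\delta\,\Gamma(w_n)^2$ for large $n$.
\end{Prop}

\subsection{The limit of the mean}\label{sect:mean}

By the Mecke formula, $\EE_x(G_\rho f)(x)=\int_M k_\rho(x,y)f(y)\,dy$, where
\[
k_\rho(x,y)=a\sqrt\rho\,e^{-\rho V(x,y)}\quad\text{for }y\ll x,
\]
and $k_\rho=0$ otherwise. To evaluate integrals of this type, we substitute $y=\exp_xw$ as in (G2), and use the variables $\wb\in\RR^3$ and $q=\sqrt\rho\,\Gamma(w)>0$. Then
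\begin{equation}\label{eq:vars}
\sqrt\rho\,dy=j(w)\,\frac{d^3\wb\,dq}{2w^0},\qquad w^0\ge|\wb|,\qquad\rho V(x,y)\ge cq^2 ,
\end{equation}
the last inequality being Prop.~\ref{prop:thin}(a). Together with (G1), this gives
\begin{align}
a\sqrt\rho\int_{I^-(x)\cap M}e^{-\theta\rho V(x,y)-\beta(t(x)-t(y))}\,dy
&\le C\int_{|\wb|\le C}e^{-c\beta|\wb|}\frac{d^3\wb}{|\wb|}\int_0^\infty e^{-c\theta q^2}dq\notag\\
&\le\frac{C}{\sqrt\theta\,(1+\beta)^2}\label{eq:basic}
\end{align}
for all $x\in M$, $\rho\ge1$, $0<\theta\le1$ and $\beta\ge0$. Let $b(\beta)$ denote the final bound at $\theta=\frac12$, with $C$ large enough to serve for both time-orientations. What matters is that $b(\beta)\to0$ as $\beta\to\infty$.

Now let $f\in C_c(M)$. By (G1), the function $w\mapsto f(\exp_xw)$, extended by zero, is continuous on the closed past cone. Fix $(\wb,q)$ and let $\rho\to\infty$, so that $w$ tends to the null vector $\hat w=(|\wb|,\wb)$. If $\exp_x\hat w\ll x$, then $\rho V\to\infty$. If $\hat w\in\Nc_x$, then eventually $w\in\Dc_x$, and $\rho V\to\pi\kappa(\hat w)q^2/24$. By (G3), the remaining $\wb$ with $f(\exp_x\hat w)\ne0$ form a set of measure zero. The bounds \eqref{eq:vars} allow dominated convergence, and $\int_0^\infty e^{-\pi\kappa q^2/24}dq=\sqrt{6/\kappa}$. We conclude that, for each $x\in M$,
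\begin{equation}\label{eq:G}
\lim_{\rho\to\infty}\EE_x(G_\rho f)(x)=(\Gc f)(x):=
\frac1{4\pi}\int_{\Nc_x}f(\exp_xw)\,\frac{j(w)}{\sqrt{\kappa(w)}}\,\frac{d^3\wb}{|\wb|}.
\end{equation}
The measure $d^3\wb/|\wb|$ is Lorentz invariant, so $\Gc$ depends only on the spacetime.

We regard $\Gc$ as a kernel of positive measures $\Gc(x,dy)$ on $M$. It inherits the bound \eqref{eq:basic} and its time-reverse from $k_\rho$. By Schur's test, $e^{-\beta t}\Gc e^{\beta t}$ has norm at most $b(\beta)$ on every $L^p(M)$, and also on the bounded Borel functions. Choosing $\beta$ so that $b(\beta)\sup_M|\mu|<1$, we see that
\begin{equation}\label{eq:limitops}
\Gc_\mu=\sum_{k\ge0}(-\Gc\mu)^k\Gc
\end{equation}
converges in norm on all these spaces. Passing to the limit in $k_\rho(x,y)$ with the roles of $x$ and $y$ exchanged shows that $\Gc^*$ is the time-reverse of $\Gc$. The same is then true of $\Gc_\mu^*$ and $\Gc_\mu$.

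\subsection{Decay of fluctuations}

Two links from the same point are correlated through the overlap of their intervals. The next proof shows that this overlap is negligible.

\begin{Prop}\label{prop:fluct}
Let $1<p<\infty$. There is a constant $C_p$ such that $\|G_\rho u\|_p\le C_p\|u\|_{2p}$ for every random function $u$. Moreover, $\|G_\rho f-\Gc f\|_p\to0$ for every bounded Borel function $f$ on $M$.
\end{Prop}
{\em Proof.} Put $d=G_\rho1$ and $d'=G_\rho^*1$. For a positive integer $n$, expand $d(x)^n$ as a sum over $n$-tuples of points linked to $x$, and group the terms according to the number $k$ of distinct points. The union of $k$ intervals has volume at least the average of their volumes. The Mecke formula and \eqref{eq:basic} therefore give
\begin{equation}\label{eq:degree}
\EE_x\,d(x)^n\le\sum_{k=1}^nS(n,k)\,(a\rho^{-1/2})^{n-k}
\left(a\sqrt\rho\int_{I^-(x)\cap M}e^{-\rho V(x,y)/k}dy\right)^k\le C(n),
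\end{equation}
where $S(n,k)$ counts the partitions of $n$ objects into $k$ classes. The same holds for $d'$.

Let $p^*$ and $\alpha$ be the exponents conjugate to $p$ and $3p/2$, so that $\alpha<p^*$. H\"older's inequality, applied to the expectation of a sum over links, yields
\[
\EE\,|\langle v,G_\rho u\rangle_\rho|\le
\bigl(\EE\langle d,|v|^\alpha\rangle_\rho\bigr)^{1/\alpha}
\bigl(\EE\langle d',|u|^{3p/2}\rangle_\rho\bigr)^{2/(3p)}
\le C_p\|v\|_{p^*}\|u\|_{2p}.
\]
The second step uses H\"older's inequality again, together with \eqref{eq:degree}. The first assertion follows by duality.

Next, let $f\in C_c(M)$ be real. Writing $I=I(x,y)$ and $I'=I(x,y')$, we have
\[
\EE_x(G_\rho f)(x)^2=\frac a{\sqrt\rho}\int k_\rho(x,y)f(y)^2dy
+a^2\rho\iint_{y,y'\ll x}\chi(y,y')\,e^{-\rho\vol(I\cup I')}f(y)f(y')\,dy\,dy',
\]
where $\chi$ is the indicator of the condition that $y\notin I'$ and $y'\notin I$. The first term is $O(\rho^{-1/2})$. In the second, use the variables \eqref{eq:vars} for both points. As $\vol(I\cup I')\ge\frac12(\vol I+\vol I')$, the integrand is dominated by $Ce^{-c(q^2+q'^2)}/(|\wb||\wb'|)$, with $\wb,\wb'$ in a bounded set.

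As in Sect.~\ref{sect:mean}, only limiting vectors $\hat w,\hat w'\in\Nc_x$ contribute, and we may assume that they are not parallel. By (G3), their geodesic segments meet only at $x$. Proposition~\ref{prop:thin}(c) then shows that $\chi=1$ for large $\rho$, and that $I\cap I'$ eventually lies in any given neighbourhood of $x$. By the second part of that statement, $\rho\vol(I\cap I')\to0$. The limiting integrand therefore factorises, and
\[
\EE_x(G_\rho f)(x)^2\to(\Gc f)(x)^2 .
\]
Combined with \eqref{eq:G}, this gives $\EE_x|(G_\rho f-\Gc f)(x)|^2\to0$ for each $x$. The convergence is bounded, by \eqref{eq:degree}, so $\|G_\rho f-\Gc f\|_2\to0$.

Since $G_\rho f-\Gc f$ is bounded in every $L^p$ norm, interpolation gives convergence in every $L^p$ norm. Finally, any bounded Borel $f$ can be approximated in $L^{2p}(M)$ by elements of $C_c(M)$. The first assertion and the boundedness of $\Gc$ control the resulting error uniformly in $\rho$.
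\hfill$\Box$

\subsection{Summation over paths}

Fix a bounded Borel $f$, and let $u_k=(G_\rho\mu)^kG_\rho f$ and $\varphi_k=(\Gc\mu)^k\Gc f$. Each $\varphi_k$ is bounded, and Prop.~\ref{prop:fluct} gives
\[
\|u_k-\varphi_k\|_p\le C_p\sup_M|\mu|\,\|u_{k-1}-\varphi_{k-1}\|_{2p}+\|(G_\rho-\Gc)\mu\varphi_{k-1}\|_p .
\]
By induction, $\|u_k-\varphi_k\|_p\to0$ for every $k$ and every $1<p<\infty$. To sum over $k$, we need a bound that is uniform in the length of the path.

\begin{Prop}\label{prop:paths}
Let $\beta\ge0$ and $b=b(\beta)$. If $a\rho^{-1/2}\le b$, then for all $x\in M$ and $k\ge1$,
\[
\EE_x(G_\rho^k1)(x)^2\le e^{2\beta t_M}(2b)^{2k}.
\]
\end{Prop}
{\em Proof.} The left-hand side is $(a\rho^{-1/2})^{2k}$ times the expected number of pairs of paths of links
\[
x=y_0\gg y_1\gg\dots\gg y_k,\qquad x=y_0'\gg y_1'\gg\dots\gg y_k'.
\]
Classify these pairs by the sets $S,S'\subset\{1,\dots,k\}$ of positions at which the first and second path, respectively, visit a common point. Common points occur in the same order on both paths, so $S$ and $S'$ determine all coincidences. There are at most $4^k$ classes.

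Within one class, the Mecke formula gives an integral over all the $y_i$ and over the $y_i'$ with $i\notin S'$. The intervals along a single path are disjoint. Hence the probability that all steps are links is at most
\[
\prod_{i=1}^ke^{-\rho V(y_{i-1},y_i)/2}\,e^{-\rho V(y'_{i-1},y'_i)/2}.
\]
At the cost of a factor $e^{2\beta t_M}$, we may also attach the weight $e^{-\beta(t(z)-t(z'))}$ to each step $z\gg z'$ of either path.

Hold the first path fixed, and treat the steps of the second in the order $i=k,\dots,1$. If $i\notin S'$, integration over $y_i'$ contributes at most $b$, by \eqref{eq:basic}, uniformly in $y_{i-1}'$. If $i\in S'$, there is no integration and no accompanying factor of $\rho$, so the step contributes at most $a\rho^{-1/2}\le b$. Integrating over the first path in the same order gives a further $b^k$. Each class therefore contributes at most $e^{2\beta t_M}b^{2k}$.
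\hfill$\Box$

\medskip
Now $|u_k|\le\sup|f|\,(\sup_M|\mu|)^k\,G_\rho^{k+1}1$. Choose $\beta$ so that $2b(\beta)\sup_M|\mu|\le\frac12$. Then $\|u_k\|_2\le C2^{-k}$ for all $k$ and all sufficiently large $\rho$, so we may pass to the limit term by term in \eqref{eq:Gmu}. The same argument applies to the adjoints, which verifies the hypothesis of Prop.~\ref{prop:cont}. As the $n$-point functions of a quasifree state are polynomials in its two-point function, we have established the following.

\begin{Thm}\label{thm:limit}
Let $M$ be any open, connected, causally convex, relatively compact region of a four-dimensional globally hyperbolic spacetime $N$, and let $\mu\in C^\infty(N,\RR)$. Define $\Gc_\mu$ by \eqref{eq:G} and \eqref{eq:limitops}, and put $A=i(\Gc_\mu^*-\Gc_\mu)$ and $W(f,h)=\langle\overline f,A^+h\rangle$. Then, for all bounded Borel functions $f,h$ on $M$,
\[
\|G_{\rho,\mu}f-\Gc_\mu f\|_2\to0,\qquad
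\|A_\rho^+f-A^+f\|_2\to0,\qquad
\EE\,|W_\rho(f,h)-W(f,h)|\to0
\]
as $\rho\to\infty$. All smeared $n$-point functions of the causal set S-J state converge in probability to those of the pure quasifree state with two-point function $W$.
\end{Thm}

\section{Comparison with the Klein--Gordon Field}

It remains to decide whether the limiting theory is the intended one.

\subsection{Spacetimes of constant curvature}\label{sect:const}

Suppose that $M$ has constant curvature. Then $T=0$ along all null geodesics in $M$, and $j=\kappa=1$ in \eqref{eq:G}. We compare $\Gc$ with
\[
(\Gc_0f)(x)=\frac1{4\pi}\int f(\exp_xw)\,\frac{d^3\wb}{|\wb|},
\]
where the integral extends over \emph{all} past-directed null $w$ with $\exp_xw\in M$. (From here on, the symbol $\Gc_0$ is reserved for this operator.) It is well known that $\Gc_0=\Ett^+_{R/6}$. We include the argument, because we need this identity even when the light cone intersects itself.

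Pull the metric back by $\exp_x$ to a neighbourhood of the relevant part of the cone. Then $g^{ab}$ differs from the flat inverse metric $g_0^{ab}$ by a smooth multiple of $\Gamma g_0^{ab}-w^aw^b$, and $j$ is a function of $\Gamma$, with $j=1+R\Gamma/24+O(\Gamma^2)$. On Lorentz invariant distributions, therefore,
\[
\Box=\Box_{\rm flat}+2(\log j)'(\Gamma)\,w^a\partial_a .
\]
The distribution $\delta_-(\Gamma)$ on the past cone is invariant and homogeneous of degree $-2$. Hence $(\Box+R/6)\delta_-(\Gamma)=\Box_{\rm flat}\delta_-(\Gamma)=2\pi\delta_0$. By (G1), we may pair this identity with $\varphi\circ\exp_x$, obtaining
\begin{equation}\label{eq:leftinv}
\Gc_0(\Box+R/6)\varphi=\varphi,\qquad\varphi\in C_c^\infty(M).
\end{equation}
Now apply this to $\varphi=\chi\Ett^+_{R/6}f$, where $f,\chi\in C_c^\infty(M)$ and $\chi=1$ near $J^-(x)\cap J^+({\rm supp}f)$. It gives $(\Gc_0f)(x)=(\Ett^+_{R/6}f)(x)$, as claimed.

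For a general potential $U$, the same cutoff argument gives $\Ett_U^+f=\Gc_0(f-\mu'\Ett_U^+f)$, where $\mu'=U-R/6$. The function $\Ett_U^+f$ is bounded on $M$, since it extends smoothly to $N$. By (G1), $\Gc_0$ obeys a weighted bound of the same form as $\Gc$. Iteration therefore yields
\begin{equation}\label{eq:Born}
\Ett_U^+=\sum_{k\ge0}(-\Gc_0\mu')^k\Gc_0 .
\end{equation}
If every null geodesic segment in $M$ is achronal, then $\Gc=\Gc_0$, and so $\Gc_\mu=\Ett^+_{\mu+R/6}$.

\subsection{Failure of the field equation in all other cases}

\begin{Thm}\label{thm:KG}
In the setting of Theorem~\ref{thm:limit}, let $U\in C^\infty(N,\RR)$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $W$ is the two-point function of a state of the quantized field obeying $(\Box+U)\phi=0$ on $M$;
\item[\rm(ii)] $M$ has constant curvature, every null geodesic segment in $M$ is achronal, and $U=\mu+R/6$ on $M$.
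\end{itemize}
When they hold, $\Gc_\mu=\Ett_U^+$ and $W$ is the continuum S-J two-point function of $M$.
\end{Thm}
{\em Proof.} We have just seen that (ii) implies (i) and the final statement. Assume (i). Taking the antisymmetric part of $W$ gives
\begin{equation}\label{eq:comm}
\Gc_\mu^*-\Gc_\mu=\Ett_U^--\Ett_U^+ .
\end{equation}

{\em The amplitude on the light cone.} Let $\Omega\subset M$ be a small open causally convex set inside a convex normal neighbourhood. By Hadamard's construction~\cite[Ch.~4]{Friedlander}, the kernel of $\Ett_U^+$ in $\Omega$ is the sum of $(2\pi)^{-1}j^{-1/2}\delta_-(\Gamma)$ and a locally bounded function supported on $y\in J^-(x)$. In the variable $w$, its part on the cone is therefore $(4\pi)^{-1}j^{1/2}d^3\wb/|\wb|$.

The terms with $k\ge1$ in \eqref{eq:limitops} give no weight to the cone. Indeed, two successive null segments have chronologically related endpoints unless the second continues the first, and this happens only for a set of directions of measure zero. Both sides of \eqref{eq:comm} are measures on $\Omega\times\Omega$. Comparing their parts on the past cone, we find $j\kappa^{-1/2}=j^{1/2}$ almost everywhere. By continuity,
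\begin{equation}\label{eq:jk}
j(\lambda w)=\kappa(\lambda w)
\end{equation}
for every past-directed null vector $w$ at a point of $M$ and all small $\lambda>0$.

{\em The curvature.} With $r$ computed along $\gamma_w$, Eqs.~\eqref{eq:j} and \eqref{eq:kappa} give
\begin{equation}\label{eq:ratio}
\frac{j(\lambda w)}{\kappa(\lambda w)}=\frac{r(\lambda,0)^3}{6\int_0^\lambda r(s,0)\,r(s,\lambda)\,ds}.
\end{equation}
Write $u=|s-s'|$ and $T_0=T(0)$. For $s,s'\in[0,\lambda]$, the Jacobi equation gives
\[
r(s,s')=u\left(1-\tfrac1{12}u^2\tr T_0+O(\lambda^3)\right).
\]
Since $6\int_0^1s(1-s)(s^2+(1-s)^2)\,ds=\frac35$, the ratio \eqref{eq:ratio} equals
\[
1-\tfrac15\lambda^2\tr T_0+O(\lambda^3).
\]
This term is the Ricci obstruction found in~\cite{XDS}. By \eqref{eq:jk}, $\tr T$ vanishes along every null geodesic in $M$.

Raychaudhuri's equation now reads $\ddot r=-\frac12\tr(\sigma^2)\,r$. Here $\sigma$ is the trace-free part of $\dot DD^{-1}$, so that $\sigma=-\frac13(s-s')T(s')+O(u^2)$. Consequently,
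\[
r(s,s')=u\left(1-\tfrac1{360}u^4\tr T_0^2+O(\lambda^5)\right).
\]
Since $6\int_0^1s(1-s)(s^4+(1-s)^4)\,ds=\frac27$, the ratio \eqref{eq:ratio} equals
\[
1-\tfrac{19}{2520}\lambda^4\tr T_0^2+O(\lambda^5).
\]
As $T_0$ is real and symmetric, \eqref{eq:jk} forces $T_0=0$. Thus $g(R(X,Y)Y,X)=0$ whenever $X,Y$ span a degenerate plane tangent to $M$. This condition implies that the sectional curvature is constant at each point~\cite[Prop.~8.28]{ONeill}, and hence on $M$, by Schur's lemma.

{\em The potential and the cut points.} By \eqref{eq:Born}, both sides of \eqref{eq:comm} are now measures on all of $M\times M$. The retarded terms are carried by the pairs with $y\in J^-(x)\setminus\{x\}$, and the advanced terms by the disjoint set of reversed pairs. Hence $\Gc_\mu=\Ett_U^+$. Applying the identity $\Gc_\mu=\Gc-\Gc\mu\Gc_\mu$ to $(\Box+U)\varphi$, we obtain
\begin{equation}\label{eq:leftinv2}
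\Gc(\Box+U-\mu)\varphi=\varphi,\qquad\varphi\in C_c^\infty(M),
\end{equation}
as an identity in $L^2(M)$.

In each $\Omega$ as above, $\Gc$ agrees with $\Gc_0=\Ett^+_{R/6}$. Subtracting \eqref{eq:leftinv} from \eqref{eq:leftinv2} and applying $\Box+R/6$, we find that $U=\mu+R/6$ in $\Omega$, and therefore throughout $M$. The cutoff argument following \eqref{eq:leftinv} then shows that $\Gc=\Gc_0$ on $M$.

However, $\Gc_0-\Gc$ is the positive kernel obtained by integrating over the null vectors outside $\Nc_x$. Suppose that some null geodesic segment in $M$ is not achronal. Then the set of $(x,w)$ with $x\in M$, $w$ null and $\exp_xw\in I^-(x)\cap M$ is nonempty and open in the bundle of null cones. It has positive measure, contradicting $\Gc=\Gc_0$.
\hfill$\Box$

\medskip
We close this section with three examples.

\paragraph{Minkowski and de Sitter space} Here all null geodesics are achronal. In every region $M$, and for all $m$ and $\xi$, the choice $\mu=m^2+(\xi-\frac16)R$ therefore reproduces the Green operator and the S-J state of $\Box+m^2+\xi R$. In particular, on a fixed slab of de Sitter space, no difference between the smeared discrete and continuum S-J two-point functions survives at high density. This does not contradict the simulations of~\cite{SXY}, which were performed at finite density and compared with states of the whole spacetime.

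\paragraph{Flat slabs with toroidal sections} Let $M=(-\tau,\tau)\times\RR^3/(\ell\ZZ)^3$ and $\mu=m^2>0$. The null geodesics of $M$ are achronal exactly when $\tau\le\ell/4$. In that range, the causal set states converge to the S-J state computed in~\cite[Sect.~4]{FV}, which is shown there not to be Hadamard. For $\tau>\ell/4$, the limit is not a Klein--Gordon state at all, although $M$ is flat. The reason is that links cannot follow a light ray past its cut point, whereas waves do.

\paragraph{The Einstein static universe} On $\RR\times S^3$ with unit radius, a light ray of spatial length $\chi<\pi$ has $r(s,s')=\sin(\chi|s-s'|)/\chi$. The amplitude of $\Gc$ on the light cone differs from that of any Klein--Gordon propagator by the factor
\[
\sqrt{j/\kappa}=\left(\frac{\sin^3\chi}{3(\sin\chi-\chi\cos\chi)}\right)^{1/2}.
\]
The error is thus of order one at distances comparable with the curvature radius, however high the density.

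\section{Conclusion}

We have obtained three results on Johnston's four-dimensional theory. First, it has a deterministic continuum limit in every relatively compact, causally convex region of a globally hyperbolic spacetime, and this applies to the quantum state as well as to the propagator. Second, in regions of constant curvature with achronal null geodesics, the limit is the Klein--Gordon field in its continuum S-J state. The non-Hadamard behaviour found in~\cite{FV} can therefore be inherited by the causal set theory at high density. Third, in every other region the limit is not a Klein--Gordon field, and no choice of mass or position-dependent potential repairs it.

We emphasise that our convergence statements concern smeared quantities. We have not obtained a rate of convergence, or convergence in operator norm, and we make no claim about unsmeared matrix entries or entanglement entropies.

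Finally, one may ask for a modified rule that works in general spacetimes. Admitting pairs with exactly $l$ elements between them only multiplies $k_\rho$ by $(\rho V)^l/l!$, and the calculation of Sect.~\ref{sect:mean} then gives a constant multiple of the same operator $\Gc$. No fixed finite combination of such matrices, scaled as $G_\rho$ is, can therefore correct the mean. We leave the construction of a better rule open. By Prop.~\ref{prop:cont}, strong convergence of its commutator would suffice for convergence of its S-J states.

\appendix
\section{Proof of Proposition~\ref{prop:thin}}

Let $w\in T_xN$ be past-directed and timelike, and put $\eps^2=\Gamma(w)$. Let $\nu$ be a past-directed null vector with $g(w,\nu)=1$. We decompose $u\in T_xN$ as
\begin{equation}\label{eq:coords}
u=sw+v\nu+\zeta,\qquad\zeta\perp w,\nu .
\end{equation}
In these coordinates, $d^4u=ds\,dv\,d^2\zeta$ and
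\begin{equation}\label{eq:Gu}
\Gamma(u)=s^2\eps^2+2sv-\|\zeta\|^2,\qquad\|\zeta\|^2=-g(\zeta,\zeta).
\end{equation}
We write $\Gamma(z,y)$ for the squared length of a geodesic from $z$ to $y$. By the Gauss lemma, the function $\Phi(u)=\Gamma(\exp_xu,\exp_xw)$, defined using geodesics close to subsegments of $\gamma_w$, satisfies
\begin{equation}\label{eq:Gauss}
\Phi(sw)=(1-s)^2\eps^2,\qquad d\Phi|_{sw}=-2(1-s)\,g(w,\cdot\,).
\end{equation}

\paragraph{Part (a)} We may assume that $w$ is timelike. Since $I(x,\exp_x(w/k))\subset I(x,\exp_xw)$ for $k\ge1$, and $\Wc$ is compact, it suffices to treat $|w|$ below a fixed small constant. We can then work in convex normal neighbourhoods, with estimates uniform in $x\in\overline M$.

The smooth function $Z(u,w)=\Phi(u)-\Gamma(w-u)$ vanishes identically when $w=0$, so its second $u$-derivatives are $O(|w|)$. By \eqref{eq:Gauss}, $Z$ and its first $u$-derivatives vanish at $u=sw$. Hence
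\[
|Z(u,w)|\le C|w|\,|u-sw|^2 .
\]
Take $\nu=(1,-{\boldsymbol e})/(w^0+|\wb|)$, where ${\boldsymbol e}$ is a unit vector with $\wb=|\wb|{\boldsymbol e}$. Then $|\nu|\le\sqrt2/\eps$ and $|\zeta|=\|\zeta\|$. Consider the box
\[
\tfrac13\le s\le\tfrac23,\qquad|v|\le\eps^2/20,\qquad\|\zeta\|\le\eps/20 .
\]
On it, $|u-sw|\le\eps$, while $\Gamma(u)$ and $\Gamma(w-u)$ both exceed $\eps^2/20$. For small $|w|$, it follows that $\Phi(u)>0$. The geodesics from $x$ to $\exp_xu$, and from there to $\exp_xw$, are thus timelike. They are past-directed, because this holds on the axis and the box is connected. The image of the box therefore lies in $I(x,\exp_xw)$, and its volume is at least $c\eps^4$.

\paragraph{Parts (b) and (c)} Choose $\delta>0$ with $(1+\delta)w\in\Nc_x$. By (G1) and (G3), the initial vectors of maximising geodesics from $x$ to $\exp_x((1+\delta)w_n)$ converge to $(1+\delta)w$. As $\exp_x$ is injective near that vector, they equal $(1+\delta)w_n$ for large $n$. Thus $w_n\in\Dc_x$.

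For the volume, we allow $w_n$ to be based at points $x_n\to x$. We use only that $\gamma=\gamma_w|_{[0,1]}$ has no conjugate pairs, and that its subsegments are the only causal curves between their endpoints. The argument will then apply equally from the other end of the interval. Put $I_n=I(x_n,y_n)$, and use coordinates \eqref{eq:coords} with convergent frames, writing $\eps_n$ and $\Phi_n$ for the corresponding quantities.

As there are no conjugate points, $\exp_{x_n}$ is a diffeomorphism on a fixed thin tube about the segment $\{0\le s\le1,\ v=0,\ \zeta=0\}$, for large $n$. On this tube the $\Phi_n$ are defined and converge smoothly. By closedness of the causal relation, every limit point of a sequence $z_n\in I_n$ lies on $\gamma$. This gives the first statement of (c). By (G1) and uniqueness, the maximising geodesics from $x_n$ to $z_n$, and from $z_n$ to $y_n$, converge along subsequences to subsegments of $\gamma$. For large $n$, they are therefore the geodesics that define $\Gamma(u)$ and $\Phi_n(u)$.

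Fix $0<\delta\le\frac12$. It follows that $|v|+\|\zeta\|\to0$ uniformly on $I_n$, and that the part of $I_n$ with $s\le1-\delta$ is given, within a sufficiently thin tube, by
\begin{equation}\label{eq:region}
0<s\le1-\delta,\qquad\Gamma(u)>0,\qquad\Phi_n(u)>0 .
\end{equation}
By \eqref{eq:Gauss} and Taylor's theorem,
\begin{equation}\label{eq:Taylor}
\Phi_n(u)=(1-s)^2\eps_n^2-2(1-s)v-Q_s(\zeta)+o(1)\bigl(|v|+\|\zeta\|^2\bigr),
\end{equation}
uniformly on any sequence of tubes whose width tends to zero. Here $Q_s$ is a quadratic form, continuous in $s$, belonging to the limiting geodesic. Define
\[
H_s(\zeta)=\frac{\|\zeta\|^2}s+\frac{Q_s(\zeta)}{1-s}.
\]

To compute $H_s$, note that the function $z\mapsto\Gamma(x,z)/s+\Gamma(z,\gamma(1))/(1-s)$ has a critical point at $\gamma(s)$, and that its Hessian in the $\zeta$ directions is $-2H_s$. The gradients of its two terms are twice the velocities of the geodesics from $x$ and from $\gamma(1)$, so their derivatives are given by Jacobi fields. With $D_0=D(s,0)$ and $D_1=D(s,1)$, this yields
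\[
H_s(\zeta)=Y\cdot\bigl(\dot D_0D_0^{-1}-\dot D_1D_1^{-1}\bigr)Y,\qquad Y=D_0\zeta/s .
\]
The matrix $\dot D_1D_1^{-1}$ is symmetric, so
\[
D_1^{\sf T}\bigl(\dot D_0D_0^{-1}-\dot D_1D_1^{-1}\bigr)D_0=D_1^{\sf T}\dot D_0-\dot D_1^{\sf T}D_0=-D(1,0),
\]
where the Wronskian has been evaluated at $s=1$. Hence $H_s$ is nondegenerate for $0<s<1$. It is positive definite for small $s$, and therefore for all these $s$. Moreover, $H_s(\zeta)\ge c\|\zeta\|^2$ on $(0,1-\delta]$, with $c$ depending on $\delta$. Taking determinants and using \eqref{eq:j}, we obtain
\begin{equation}\label{eq:det}
\frac{j(sw)}{\sqrt{\det H_s}}=\frac{r(s,0)\,r(s,1)}{r(1,0)} .
\end{equation}

On the set \eqref{eq:region}, Eq.~\eqref{eq:Gu} gives $v>-\eps_n^2/2$. Equation \eqref{eq:Taylor} then gives $|v|\le C(\eps_n^2+\|\zeta\|^2)$. The inequality $\Gamma(u)/s+\Phi_n(u)/(1-s)>0$ becomes
\[
H_s(\zeta)<\eps_n^2+o(1)\bigl(|v|+\|\zeta\|^2\bigr).
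\]
Together, these imply that, for large $n$,
\begin{equation}\label{eq:box}
|v|\le C\eps_n^2,\qquad\|\zeta\|\le C\eps_n ,
\end{equation}
with $C$ depending on $\delta$. Using \eqref{eq:box} for $\delta=\frac12$, we see that the part of $I_n$ with $s\le\delta'\le\frac12$ has volume at most $C\delta'\eps_n^4$, where $C$ is independent of $\delta'$. This completes the proof of (c). Applied from the other end, the same estimate shows that for $\delta\le\frac14$ and large $n$, the part with $s>1-\delta$ has volume at most $C\delta\eps_n^4$, with $C$ independent of $\delta$.

Finally, substitute $v=\eps_n^2\tilde v$ and $\zeta=\eps_n\tilde\zeta$. By \eqref{eq:box}, the rescaled sets \eqref{eq:region} lie in a fixed bounded set. Their indicator functions converge almost everywhere to that of
\[
0<s\le1-\delta,\qquad
\frac{\|\tilde\zeta\|^2-s^2}{2s}<\tilde v<\frac{(1-s)^2-Q_s(\tilde\zeta)}{2(1-s)} .
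\]
The range of $\tilde v$ has length $\frac12\max\{1-H_s(\tilde\zeta),0\}$, whose integral over $\tilde\zeta\in\RR^2$ is $\pi/(4\sqrt{\det H_s})$. The Jacobian of the exponential map tends to $j(sw)$. By dominated convergence and \eqref{eq:det},
\[
\eps_n^{-4}\vol\bigl(I_n\cap\{s\le1-\delta\}\bigr)\to\frac\pi4\int_0^{1-\delta}\frac{r(s,0)\,r(s,1)}{r(1,0)}\,ds .
\]
Letting $\delta\to0$, we conclude that $\eps_n^{-4}\vol I_n\to\pi\kappa(w)/24$, which proves (b).
\hfill$\Box$

{\small
\begin{thebibliography}{99}

\bibitem{AAS} N.~Afshordi, S.~Aslanbeigi and R.D.~Sorkin, A distinguished vacuum state for a quantum field in a curved spacetime: formalism, features, and cosmology, JHEP 08 (2012) 137.

\bibitem{BEE} J.K.~Beem, P.E.~Ehrlich and K.L.~Easley, {\em Global Lorentzian Geometry}, 2nd ed., Marcel Dekker (1996).

\bibitem{BBD} A.~Belenchia, D.M.T.~Benincasa and F.~Dowker, The continuum limit of a 4-dimensional causal set scalar d'Alembertian, arXiv:1510.04656.

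\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.D.~Sorkin, Space-time as a causal set, Phys. Rev. Lett. 59 (1987) 521.

\bibitem{FV} C.J.~Fewster and R.~Verch, On a recent construction of ``vacuum-like'' quantum field states in curved spacetime, Class. Quantum Grav. 29 (2012) 205017.

\bibitem{Friedlander} F.G.~Friedlander, {\em The Wave Equation on a Curved Space-Time}, Cambridge University Press (1975).

\bibitem{GS} G.W.~Gibbons and S.N.~Solodukhin, The geometry of small causal diamonds, Phys. Lett. B 649 (2007) 317.

\bibitem{HK} H.~Hinrichsen and A.~Kastrati, Link-based causal set propagators in $1+1$ dimensions, arXiv:2604.24812.

\bibitem{J08} S.~Johnston, Particle propagators on discrete spacetime, Class. Quantum Grav. 25 (2008) 202001.

\bibitem{J09} S.~Johnston, Feynman propagator for a free scalar field on a causal set, Phys. Rev. Lett. 103 (2009) 180401.

\bibitem{JY} J.Y.L.~Jones and Y.K.~Yazdi, Spectral density of the causal propagator, arXiv:2606.00311.

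\bibitem{Kastrati} A.~Kastrati, Construction of causal set propagators in $2+1$-dimensional constant-curvature spacetimes from two-link paths, arXiv:2610.26221.

\bibitem{LP} G.~Last and M.~Penrose, {\em Lectures on the Poisson Process}, Cambridge University Press (2017).

\bibitem{MW} L.~Machet and J.~Wang, On the horizon entropy of a causal set, arXiv:2012.06212.

\bibitem{ONeill} B.~O'Neill, {\em Semi-Riemannian Geometry}, Academic Press (1983).

\bibitem{Penrose} R.~Penrose, Any space-time has a plane wave as a limit, in {\em Differential Geometry and Relativity}, Reidel (1976) 271.

\bibitem{RS} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press (1980).

\bibitem{Sorkin} R.D.~Sorkin, Scalar field theory on a causal set in histories form, J. Phys. Conf. Ser. 306 (2011) 012017.

\bibitem{SXY} S.~Surya, Nomaan X and Y.K.~Yazdi, Studies on the SJ vacuum in de Sitter spacetime, JHEP 07 (2019) 009.

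\bibitem{Xthesis} Nomaan X, Aspects of quantum fields on causal sets, arXiv:2105.07241.

\bibitem{Xreview} Nomaan X, Quantum field theory on causal sets, arXiv:2306.04800.

\bibitem{XDS} Nomaan X, F.~Dowker and S.~Surya, Scalar field Green functions on causal sets, Class. Quantum Grav. 34 (2017) 124002, arXiv:1701.07212.

\end{thebibliography}
}

\end{document}
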